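\documentclass[leqno]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\one}{{\mathbf 1}}

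\begin{document}
\title[Self-affine tiles with finite perimeter]
{A characterization of the expansion maps of self-affine tiles with finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an expanding linear map is the expansion of a self-affine tile of finite perimeter, in an irreducible substitution of finite type, if and only if one of its powers is diagonalizable with Perron numbers as eigenvalues. As a consequence, the non-smoothness theorems of Bowen, Cawley and Hughes--de Jong for Markov partitions remain true when piecewise smoothness of all pieces is replaced by finite perimeter of a single piece.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

A finite family of compact sets in $\R^d$ is self-affine if an expanding linear map carries each member onto a non-overlapping union of translates of members. Such families occur as the tiles of aperiodic tilings, as the pieces of Markov partitions of tori, and as Rauzy fractals. Their boundaries are typically fractal, and it is folklore that for most expansion maps this cannot be avoided. Precise forms of this principle are known for maps of tori and piecewise smooth boundaries \cite{Bow78}, \cite{Caw91}, \cite{HdJ26}. They leave open the general problem: \emph{Which linear maps admit a self-affine tile whose boundary has finite area?}

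We solve this problem for substitutions of finite type, in every dimension and without any periodicity assumption. Area is understood in the weakest usual sense, that of De Giorgi's perimeter. The answer is arithmetic: a tile of finite perimeter exists only for those maps which already admit tiles that are parallelepipeds.

\subsection{Background}

\subsubsection{Self-affine tiles}

A map $\phi\in\GL(d,\R)$ is \emph{expanding} if all its eigenvalues have modulus greater than $1$. A \emph{tile substitution} with expansion $\phi$ consists of compact sets $T_1,\dots,T_m\subset\R^d$ with non-empty interior, called \emph{prototiles}, and finite sets $D_{ij}\subset\R^d$ of \emph{digits}, such that
\begin{equation}\label{Equ:substitution}
\phi T_j=\bigcup_{i=1}^m\ \bigcup_{u\in D_{ij}}(T_i+u)\qquad(1\le j\le m),
\end{equation}
where the sets on the right have pairwise disjoint interiors. It is \emph{irreducible} if every prototile occurs in some iterated subdivision of every prototile. It is \emph{of finite type} if touching tiles of these subdivisions have only finitely many relative positions (Definition \ref{Def:finite type}). Both properties hold for self-affine tilings in the sense of Thurston, Kenyon and Solomyak.

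A \emph{Perron number} is a real algebraic integer $\lambda>1$ whose other Galois conjugates have modulus less than $\lambda$. By the work of Lind \cite{Lin84}, these are the positive expansions of self-affine tilings of the line. Similarities of the plane were treated by Thurston \cite{Thu89} and Kenyon \cite{Ken96}. For a diagonalizable expansion in any dimension, Kenyon and Solomyak \cite{KS10} proved that if $\lambda$ is an eigenvalue, then each conjugate of $\lambda$ of modulus at least $\abs{\lambda}$ is an eigenvalue of at least the same multiplicity. Kwapisz \cite{Kwa16} extended this to arbitrary expansions. None of these results involves the regularity of the tiles.

\subsubsection{Markov partitions}

Bowen \cite{Bow78} discovered that a hyperbolic automorphism of the $3$-torus has no Markov partition with piecewise smooth boundary. The piecewise smooth case is now completely understood for automorphisms and for expanding maps of tori.

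\begin{theorem}[\cite{Caw91}, \cite{HdJ26}]\label{Thm:smooth case}
Let $A$ be a $d\times d$ integer matrix, acting on $\R^d/\Z^d$.
\begin{itemize}
\item[(i)] If $A$ is a hyperbolic automorphism, it has a piecewise smooth Markov partition if and only if some power of $A$ is similar over $\Q$ to a block diagonal matrix with blocks in $\GL(2,\Z)$.
\item[(ii)] If $A$ is expanding, it has a piecewise smooth Markov partition if and only if some power of $A$ is diagonalizable with integer eigenvalues.
\end{itemize}
In both cases such a partition is piecewise linear.
\end{theorem}

Part (i) is due to Cawley, and part (ii) is a recent result of Hughes and de Jong. One ingredient of the latter is Ma\~n\'e's theorem \cite{Man79} on orbits of rectifiable paths, which excludes rectifiable arcs from the boundary when all powers of $A$ have irreducible characteristic polynomial. These arguments study the boundary as an invariant subset of a torus. A general self-affine tiling has no such torus.

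\subsubsection{Regularity of the boundary}

A bounded Borel set $E\subset\R^d$ has \emph{finite perimeter} if the distributional derivative of its indicator function is a finite measure. This is the case whenever the Hausdorff measure $\cH^{d-1}(\partial E)$ is finite \cite[Proposition 3.62]{AFP00}.

The size of the boundary of a self-affine tile has mostly been studied through dimensions and H\"older exponents, computed for a given tile from a graph of neighbors (see for example \cite{Vee98}, \cite{SW99}, \cite{ST09}, \cite{Pro20}). We ask instead what holds for all tiles with a given expansion. This cannot be reduced to the polyhedral case by a regularity theorem, because there are self-affine tiles of finite perimeter which are not polyhedra (Example \ref{Ex:staircase}).

\subsection{Results}

Our main result is the following characterization.

\begin{theorem}[= Theorem \ref{Thm:characterization}]\label{Thm:Main}
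For an expanding map $\phi\in\GL(d,\R)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is the expansion of an irreducible tile substitution of finite type in which at least one prototile has finite perimeter,
\item[(ii)] $\phi$ is the expansion of an irreducible tile substitution of finite type in which all prototiles are parallelepipeds,
\item[(iii)] some power of $\phi$ is diagonalizable over $\R$, and all eigenvalues of this power are Perron numbers.
\end{itemize}
\end{theorem}

Thus every tile has infinite perimeter as soon as $\phi$ has a non-trivial Jordan block, an eigenvalue whose argument is an irrational multiple of $\pi$, or two Galois conjugate eigenvalues of different moduli.

If one insists on primitive substitutions, as in the usual definition of a self-affine tiling, then (iii) is still necessary, but our construction only realizes a power of $\phi$. Some such loss is unavoidable, as $\phi=\sqrt2$ on the line shows. We make no claim about substitutions which are not of finite type.

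The proof also describes the boundary.

\begin{theorem}[= Theorem \ref{Thm:normals}]\label{Thm:Main2}
In an irreducible tile substitution of finite type, a prototile of finite perimeter has only finitely many normal directions, outside a set of zero perimeter measure. Each of them is an eigendirection of a power of the transpose of the expansion.
\end{theorem}

For maps of tori, we obtain Theorem \ref{Thm:smooth case} without any smoothness. The pieces of a Markov partition are assumed to be small; the conventions are given in Section \ref{section:applications}.

\begin{theorem}[= Corollaries \ref{Cor:automorphisms} and \ref{Cor:expanding}]\label{Thm:Main3}
Let $A$ be a hyperbolic automorphism or an expanding endomorphism of $\R^d/\Z^d$. Then some Markov partition of $A$ has a piece of finite perimeter if and only if $A$ satisfies the algebraic condition of Theorem \ref{Thm:smooth case}.
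\end{theorem}

For instance, on a torus of odd dimension, every rectangle of every Markov partition of a hyperbolic automorphism has infinite perimeter. The same conclusion holds for the subtiles of the Rauzy fractal of any unimodular irreducible Pisot substitution on at least three letters (Corollary \ref{Cor:Rauzy}).

\subsection{Strategy of the proof}

The substance of Theorem \ref{Thm:Main} is the implication from (i) to (iii). Let $E$ be a tile of finite perimeter.

We first code the vector measure $D\one_E$ by paths in a finite graph. On each strongly connected component, the finiteness of the total variation and the Perron--Frobenius theorem force the measure to point in one direction $\nu$, with $\nu\circ\phi=\lambda\nu$ after passing to a power. This gives Theorem \ref{Thm:Main2} and the diagonalizability.

Suppose next that $\lambda$ has a conjugate $\kappa$ with $\abs{\kappa}>\lambda$. Following Thurston \cite{Thu89} and Kenyon--Solomyak \cite{KS10}, we apply the conjugation to the values of $\nu$ at the positions of the tiles. This produces a continuous function $g$ which is constant along the eigenspaces with eigenvalue at most $\lambda$, but is not constant on any open set.

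The new step is to prove that $g$ is also constant along the remaining eigenspaces on some open set. The part of the boundary coded by one component is the graph of a function, possibly with a dense set of jumps, whose derivative vanishes in a weak sense. We deduce that $\nu$ takes only a bounded number of values at the positions of the tiles met along this graph in the strongly expanded directions. A bound on the number of values is preserved by Galois conjugation, and this yields a contradiction.

\subsection{Organization of this paper}

The remaining sections have the following contents.
\begin{itemize}
\item Section \ref{section:Preliminaries} collects what we need on tile substitutions, perimeter and Perron numbers.
\item Section \ref{section:normals} constructs the boundary graph and proves Theorem \ref{Thm:Main2}.
\item Section \ref{section:conjugates} bounds the Galois conjugates of the eigenvalues.
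\item Section \ref{section:applications} completes the proof of Theorem \ref{Thm:Main} and applies it to Markov partitions and Rauzy fractals.
\end{itemize}

\section{Preliminaries}\label{section:Preliminaries}

\subsection{Tile substitutions}

Fix a tile substitution \eqref{Equ:substitution}. A \emph{tile} is a pair $t=(i,v)$ with $1\le i\le m$ and $v\in\R^d$. It has \emph{type} $i$, \emph{position} $v(t)\coloneqq v$ and \emph{support} $[t]\coloneqq T_i+v$. Two tiles \emph{touch} if their supports intersect. The set of \emph{children} of $t$ is
\[
\omega(t)\coloneqq\{(i',\phi v+u)\mid 1\le i'\le m,\ u\in D_{i'i}\}.
\]
The supports of the tiles of $\omega^n(t)$ have disjoint interiors, and their union is $\phi^n[t]$. In particular, each tile of $\omega^{n+1}(t)$ has a unique parent in $\omega^n(t)$.

\begin{definition}\label{Def:finite type}
The substitution is \emph{irreducible} if for all $i,j$ there is $n\ge1$ such that $\omega^n((j,0))$ contains a tile of type $i$. It is \emph{primitive} if one $n$ works for all $i,j$. It is \emph{of finite type} if the vectors $v(t)-v(t')$, where $t$ and $t'$ are touching tiles of $\omega^n((j,0))$ and $n,j$ are arbitrary, form a finite set.
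\end{definition}

\begin{example}\label{Ex:staircase}
Let $\phi=\diag(2,4)$, and take one prototile $T$ with the eight digits $(0,j)$ and $(1,j+1)$, $0\le j\le3$. Up to a null set,
\[
T=\{(x,y)\mid 0\le x\le1,\ G(x)\le y\le G(x)+1\},\qquad
G\Bigl(\sum_{k\ge1}2^{-k}x_k\Bigr)=\sum_{k\ge1}4^{-k}x_k,
\]
where $x_k\in\{0,1\}$. The function $G$ is strictly increasing, so $T$ has finite perimeter. It jumps at every dyadic point, and $G'=0$ almost everywhere. Hence the graph of $G$ has a constant normal almost everywhere, although it meets each horizontal line at most once.
\end{example}

The next lemma places a given prototile inside a region covered by tiles. The normalization (P3) is Thurston's choice of control points \cite{Thu89}.

\begin{lemma}\label{Lem:setting}
Let $T$ be a prototile of an irreducible tile substitution of finite type. After translating the prototiles, we can find finite sets of tiles $\cP_n$ $(n\ge0)$, a convex open set $B\subset\R^d$ and a tile $t_*\in\cP_0$ with the following properties:
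\begin{itemize}
\item[(P1)] $\cP_{n+1}=\omega(\cP_n)$, and the supports of the tiles of $\cP_n$ have disjoint interiors and cover $\phi^nB$,
\item[(P2)] the set $\Delta$ of all vectors $v(t)-v(t')$, where $t,t'$ are touching tiles of some $\cP_n$, is finite,
\item[(P3)] every tile $t$ satisfies $v(t)\in[t]$ and has a child with position $\phi v(t)$,
\item[(P4)] $E\coloneqq[t_*]$ is a translate of $T$ and is contained in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $i$ choose a child $(i^*,u_i)$ of $(i,0)$. Since $\phi$ is expanding, the equations $\phi c_i=c_{i^*}+u_i$ have a unique solution. It satisfies $c_i\in T_i$, because $T_i$ is closed and contains $\phi^{-1}(T_{i^*}+u_i)$. Replacing $T_i$ by $T_i-c_i$ gives (P3) and preserves the finite type condition.

For large $N$, the set $\phi^NT_1$ contains an open ball $B'$ whose radius exceeds the diameters of the prototiles. A tile $t\in\omega^N((1,0))$ covering the center of $B'$ satisfies $[t]\subset B'$. By irreducibility, some $\omega^l(t)$ contains a tile $t_*$ of the type of $T$. Put $B\coloneqq\phi^lB'$ and $\cP_n\coloneqq\omega^{N+l+n}((1,0))$.
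\end{proof}

Sections \ref{section:normals} and \ref{section:conjugates} use only (P1)--(P4). These properties persist if we replace $\phi$, $\omega$, $\cP_n$ by $\phi^k$, $\omega^k$, $\cP_{kn}$. The following two consequences are standard (cf.\ \cite{Thu89}, \cite{KS10}).

\begin{lemma}\label{Lem:chain}
There is a constant $C$ with the following property. If $t,t'\in\cP_n$, $x\in[t]\cap\phi^nB$ and $x'\in[t']\cap\phi^nB$, then $v(t)-v(t')$ is a sum of at most $C(1+\abs{x-x'})$ elements of $\Delta$.
\end{lemma}

\begin{proof}
The segment from $x$ to $x'$ lies in $\phi^nB$, so it is covered by the tiles of $\cP_n$ which meet it. These tiles have bounded diameters, and their interiors are disjoint and contain balls of a fixed radius. Hence there are at most $C(1+\abs{x-x'})$ of them. As the segment is connected and the supports are closed, $t$ is joined to $t'$ by a chain of such tiles in which consecutive tiles touch.
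\end{proof}

\begin{lemma}\label{Lem:integers}
The eigenvalues of $\phi$ are algebraic integers.
\end{lemma}

\begin{proof}
Let $L$ be the group generated by the vectors $v(t)-v(t')$, where $t,t'\in\cP_n$ have their positions in $\phi^nB$ and $n\ge0$. It spans $\R^d$, since $\phi^nB$ contains arbitrarily large balls. By Lemma \ref{Lem:chain} it lies in the group generated by $\Delta$, so it is free abelian of finite rank. By (P3) we have $\phi L\subset L$. The characteristic polynomial of $\phi|_L$ is therefore a monic integer polynomial annihilating $\phi$.
\end{proof}

\subsection{Sets of finite perimeter}

Let $E\subset\R^d$ be a bounded set of finite perimeter. We regard $D\one_E$ as a measure with values in the dual space $(\R^d)^*$, and call its density with respect to the total variation $\abs{D\one_E}$ the \emph{normal} of $E$. The set $\phi E$ also has finite perimeter, and a change of variables gives
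\begin{equation}\label{Equ:change of variables}
D\one_{\phi E}(\phi X)=\Phi\bigl(D\one_E(X)\bigr),\qquad\text{where }\ \Phi\xi\coloneqq\abs{\det\phi}\,\xi\circ\phi^{-1},
\end{equation}
for every Borel set $X$. We will use De Giorgi's structure theorem in the following form.

\begin{theorem}[{\cite[Section 5.7.3]{EG92}}]\label{Thm:De Giorgi}
Let $d\ge2$. There are countably many compact sets $Y_j$, each contained in a $C^1$ hypersurface $N_j$, such that $\abs{D\one_E}$ is the restriction of $\cH^{d-1}$ to $\bigcup_jY_j$. At almost every point of $Y_j$, the kernel of the normal of $E$ is the tangent space of $N_j$.
\end{theorem}

Our subdivisions are very far from round, so we use the following substitute for the Lebesgue density theorem. We write $\vol$ for Lebesgue measure.

\begin{lemma}\label{Lem:density}
Let $Z$ be a compact subset of a Euclidean space with $\vol Z>0$. Suppose that for each $n$ it is covered by finitely many sets of positive measure with pairwise null intersections, and that their diameters tend to $0$ uniformly as $n\to\infty$. Then we can choose a member $Q_n$ of the $n$-th cover so that $\vol(Z\cap Q_n)/\vol Q_n\to1$.
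\end{lemma}

\begin{proof}
Let $U_n$ be the union of the members which meet $Z$. Then $\vol U_n\to\vol Z$ by compactness, and the largest of the ratios in question is at least $\vol Z/\vol U_n$.
\end{proof}

\subsection{Perron numbers}

Powers of Perron numbers are Perron numbers, and two distinct Perron numbers are never conjugate. We need two further facts.

\begin{theorem}[\cite{Lin84}]\label{Thm:Lind}
Every Perron number is the spectral radius of a primitive matrix with non-negative integer entries.
\end{theorem}

\begin{lemma}[cf.\ \cite{Boy94}]\label{Lem:weak Perron}
Let $\lambda>1$ be a real algebraic integer all of whose conjugates have modulus at most $\lambda$. Then some power of $\lambda$ is a Perron number.
\end{lemma}

\begin{proof}
Let $R$ be the set of conjugates of modulus $\lambda$, and let $r$ be its cardinality. Given $\kappa\in R$, choose $\tau\in\Gal(\overline{\Q}/\Q)$ with $\tau(\lambda)=\kappa$. For $\kappa'\in R$, the relation $\kappa'\overline{\kappa'}=\lambda^2$ gives $\tau(\kappa')\tau(\overline{\kappa'})=\kappa^2$, which forces $\tau(\kappa')\in R$. So $\tau$ permutes $R$ and fixes the product of its elements, which is $\pm\lambda^r$. Hence $\kappa^r=\lambda^r$ for all $\kappa\in R$, and $\lambda^r$ is a Perron number.
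\end{proof}

\section{Normal directions of a tile}\label{section:normals}

In this section and the next, we assume (P1)--(P4) and that $E$ has finite perimeter.

\begin{theorem}\label{Thm:normals}
There are $k\ge1$ and finitely many non-zero covectors $\nu_j$, satisfying $\nu_j\circ\phi^k=\lambda_j\nu_j$ with $\lambda_j>0$, such that the normal of $E$ is $\abs{D\one_E}$-almost everywhere a positive multiple of one of them. These covectors span $(\R^d)^*$. In particular, $\phi^k$ is diagonalizable with positive eigenvalues.
\end{theorem}

\subsection{The boundary graph}

We use a variant of the neighbor graphs of \cite{GH94} and \cite{ST09}. The measure $D\one_E$ lives on the boundaries of tiles, where several tiles may meet, so we also record an order which decides to which tile a point belongs.

Put $\cQ_n\coloneqq\omega^n(t_*)\subset\cP_n$ and $E_n\coloneqq\phi^nE$. For each type, fix an order of the children. Order $\cQ_n$ inductively by comparing parents first, and using the fixed order for children of the same parent. For $t\in\cQ_n$ let
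\[
P(t)\coloneqq[t]\setminus\bigcup_{t'\in\cQ_n,\ t'<t}[t'].
\]
These Borel sets partition $E_n$, and $\phi P(t)$ is the disjoint union of the sets $P(s)$ with $s\in\omega(t)$.

\begin{definition}
The \emph{state} of $t\in\cQ_n$ consists of the type of $t$ and the following data for all other tiles $t'\in\cQ_n$ touching $t$: the type of $t'$, the vector $v(t')-v(t)$, and whether $t'<t$.
\end{definition}

By (P2), only finitely many states occur.

\begin{lemma}\label{Lem:state}
The state $a$ of a tile $t\in\cQ_n$ determines
\begin{itemize}
\item[(i)] the set $P_a\coloneqq P(t)-v(t)$,
\item[(ii)] the finite vector measure $\mu_a(X)\coloneqq D\one_{E_n}(X+v(t))$ on $P_a$,
\item[(iii)] the list of the states of the children $s$ of $t$ and of the vectors $v(s)-\phi v(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. In a neighborhood of $[t]$, the set $E_n$ coincides with the union of the supports of the tiles of $\cQ_n$ touching $t$. This gives (ii). If $s'\in\cQ_{n+1}$ touches a child $s$ of $t$, then the parent $t'$ of $s'$ touches or equals $t$. So the state of $t$ determines the types and relative positions of all such $s'$. The order between $s'$ and $s$ is the order between $t'$ and $t$ if $t'\ne t$, and the fixed order of the children otherwise. This gives (iii).
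\end{proof}

The \emph{boundary graph} has the states as vertices. Each child $s$ of a tile $t$ in state $a$ defines an edge $\varepsilon$ from $a$ to the state of $s$, labeled by $u_\varepsilon\coloneqq v(s)-\phi v(t)$. For a path $\gamma=\varepsilon_1\cdots\varepsilon_n$ from $a$ to $b$, put
\[
u_\gamma\coloneqq\sum_{j=1}^n\phi^{n-j}u_{\varepsilon_j},\qquad P_\gamma\coloneqq\phi^{-n}(P_b+u_\gamma).
\]
As $\gamma$ runs over the paths of length $n$ from $a$, the sets $P_\gamma$ partition $P_a$. These partitions are nested, and their diameters tend to $0$. So each $x\in P_a$ has a unique \emph{itinerary} $\varepsilon_1\varepsilon_2\cdots$, and $x=\sum_{j\ge1}\phi^{-j}u_{\varepsilon_j}$. By \eqref{Equ:change of variables},
\begin{equation}\label{Equ:self-affinity of mu}
\mu_a\bigl(\phi^{-n}(X+u_\gamma)\bigr)=\Phi^{-n}\mu_b(X)
\end{equation}
for every Borel set $X\subset P_b$.

By a \emph{component} we mean a strongly connected component of the graph which contains a cycle. Let $k$ be a common multiple of the periods of the components. \emph{Until the end of Section \ref{section:conjugates}, we replace $\phi$ and $\omega$ by their $k$-th powers}, keeping the orders of the sets $\cQ_{kn}$. The new graph is the part of the $k$-th power of the old one which can be reached from the state of $t_*$. Hence the adjacency matrix of every component is now primitive.

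\subsection{Constancy of the normal}

For a component $\cC$ and $a\in\cC$, let $\Gamma_a\subset P_a$ be the Borel set of points whose itinerary never leaves $\cC$. We call $\cC$ \emph{essential} if the restriction of $\mu_a$ to $\Gamma_a$ is non-zero for some $a\in\cC$.

\begin{proposition}\label{Prop:constant normal}
Let $\cC$ be an essential component, $M$ its adjacency matrix and $J$ the spectral radius of $M$. There is a covector $\nu\ne0$ such that
\[
\nu\circ\phi=\lambda\nu,\qquad\lambda\coloneqq\abs{\det\phi}/J,
\]
and such that for each $a\in\cC$ the restriction of $\mu_a$ to $\Gamma_a$ is $\nu$ times a non-zero positive measure.
\end{proposition}

\begin{proof}
Put $w_a\coloneqq\mu_a(\Gamma_a)$. The set $\Gamma_a$ is the disjoint union of the sets $\Gamma_\gamma\coloneqq\phi^{-n}(\Gamma_b+u_\gamma)$, where $\gamma$ runs over the paths of length $n$ in $\cC$ starting at $a$, and $b$ is the end of $\gamma$. By \eqref{Equ:self-affinity of mu} we have $\mu_a(\Gamma_\gamma)=\Phi^{-n}w_b$. Therefore
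\begin{equation}\label{Equ:mass}
w_a=\sum_{b\in\cC}(M^n)_{ab}\,\Phi^{-n}w_b,\qquad
\sum_{b\in\cC}(M^n)_{ab}\abs{\Phi^{-n}w_b}\le\abs{\mu_a}(P_a)<\infty.
\end{equation}
By the Perron--Frobenius theorem, $J^{-n}(M^n)_{ab}\to p_aq_b$, where $p$ and $q$ are positive right and left eigenvectors of $M$. The inequality in \eqref{Equ:mass} then shows that $J^n\Phi^{-n}w_b$ is bounded for each $b$. Inserting this in the equality, we get
\[
w_a=p_a\sum_{b\in\cC}q_bJ^n\Phi^{-n}w_b+o(1)\qquad(n\to\infty).
\]
The sum does not depend on $a$. Hence it converges to a covector $\nu$, and $w_a=p_a\nu$ for all $a\in\cC$. The case $n=1$ of \eqref{Equ:mass} now gives $\Phi\nu=J\nu$, that is, $\nu\circ\phi=\lambda\nu$.

It follows that $\mu_a(\Gamma_\gamma)=J^{-n}p_b\nu$. Finite unions of the sets $\Gamma_\gamma$ form an algebra generating the Borel subsets of $\Gamma_a$, so $\mu_a$ takes values in $\R_{\ge0}\nu$ on all these subsets. Finally, $\nu\ne0$ because $\cC$ is essential, and so $w_a\neq0$ for all $a\in\cC$.
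\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:normals}]
Every itinerary eventually stays in one component. Thus $E-v(t_*)$ is a countable union of sets $\phi^{-n}(\Gamma_b+u_\gamma)$. By \eqref{Equ:self-affinity of mu} and Proposition \ref{Prop:constant normal}, each of these sets either carries no perimeter, or has as its normal a positive multiple of the covector $\nu$ of an essential component.

If these covectors did not span $(\R^d)^*$, the derivative of $\one_E$ in some non-zero direction would vanish. This is impossible for a bounded set of positive measure.
\end{proof}

\begin{remark}
Proposition \ref{Prop:constant normal} shows that $\abs{\det\phi}/\lambda$ is the spectral radius of a primitive integer matrix for each eigenvalue $\lambda$. Even together with the condition of Kenyon and Solomyak, this does not imply Theorem \ref{Thm:Main}. For example, $\diag(3+\sqrt2,\,3-\sqrt2,\,17+12\sqrt2)$ satisfies both conditions, but no power of $3-\sqrt2$ is a Perron number.
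\end{remark}

\section{Galois conjugates of the eigenvalues}\label{section:conjugates}

Recall that $\phi$ has been replaced by a power, so it is diagonalizable with positive eigenvalues. They are algebraic integers by Lemma \ref{Lem:integers}.

\begin{theorem}\label{Thm:conjugates}
If $\lambda$ is an eigenvalue of $\phi$, then every Galois conjugate $\kappa$ of $\lambda$ satisfies $\abs{\kappa}\le\lambda$.
\end{theorem}

We suppose that $\abs{\kappa}>\lambda$ and derive a contradiction at the end of the section. The covectors of the essential components span $(\R^d)^*$, so one of them has eigenvalue $\lambda$. Fix such a component $\cC$, with $M$, $J$ and $\nu$ as in Proposition \ref{Prop:constant normal}.

Choose $e\in\R^d$ with $\phi e=\lambda e$ and $\nu(e)=1$. Put $H\coloneqq\ker\nu$, and let $\pi\colon\R^d\to H$ be the projection along $e$. It commutes with $\phi$, and $\det(\phi|_H)=J$. We decompose
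\[
H=W\oplus S,
\]
where $W$ and $S$ are the sums of the eigenspaces of $\phi|_H$ with eigenvalues $\le\lambda$ and $>\lambda$ respectively. The $W$-component of $y\in H$ is denoted by $y_W$.

\subsection{The conjugate function}

The construction of this subsection comes from \cite{Thu89} and \cite{KS10}. Let $F\subset\R$ be the field generated by $\lambda$, the values of $\nu$ at the digits, and the values of $\nu$ at the positions of the tiles of $\cP_0$. It contains $\nu(v(t))$ for all $t\in\cP_n$ and $n\ge0$. Since $F$ is finitely generated, there is an embedding $\sigma\colon F\to\C$ with $\sigma(\lambda)=\kappa$. We write $\nu^\sigma(v)\coloneqq\sigma(\nu(v))$ whenever $\nu(v)\in F$. This map is additive, and $\nu^\sigma(\phi v)=\kappa\,\nu^\sigma(v)$.

\begin{lemma}\label{Lem:conjugate function}
There are a continuous function $g\colon B\to\C$ and a constant $C$ such that
\begin{itemize}
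\item[(i)] $\abs{g(x)-\kappa^{-n}\nu^\sigma(v(t))}\le C\abs{\kappa}^{-n}$ if $t\in\cP_n$ and $\phi^nx\in[t]$,
\item[(ii)] $g(x)=g(x')$ if $x-x'\in W\oplus\R e$,
\item[(iii)] $g$ is not constant on any non-empty open subset of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in B$ choose tiles $t_n\in\cP_n$ with $\phi^nx\in[t_n]$, and put
\[
g(x)\coloneqq\lim_{n\to\infty}\kappa^{-n}\nu^\sigma(v(t_n)).
\]
By Lemma \ref{Lem:chain}, another choice of $t_n$ changes the $n$-th term by $O(\abs{\kappa}^{-n})$. If $t_{n+1}$ is a child of $t_n$, then $v(t_{n+1})-\phi v(t_n)$ is a digit, so consecutive terms differ by $O(\abs{\kappa}^{-n})$. Hence the limit exists, does not depend on the choices, and satisfies (i).

By (i) and Lemma \ref{Lem:chain}, there is a constant $C'$ such that
\[
\abs{g(x)-g(x')}\le C'\abs{\kappa}^{-n}\bigl(1+\abs{\phi^n(x-x')}\bigr)
\]
for all $x,x'\in B$ and $n\ge0$. So $g$ is continuous. If $x-x'\in W\oplus\R e$, then $\abs{\phi^n(x-x')}=O(\lambda^n)$, and (ii) follows from $\abs{\kappa}>\lambda$.

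The points $x\in B$ of the form $\phi^{-n}v(t)$ with $t\in\cP_n$ are dense in $B$. For such a point, (P3) allows us to choose $t_j$ with position $\phi^jx$ for all $j\ge n$. Thus $g(x)=\sigma(\nu(x))$. Since $\sigma$ is injective and $\nu\ne0$, we obtain (iii).
\end{proof}

If $S=0$, then (ii) and (iii) already contradict each other. So we assume $S\ne0$, and in particular $d\ge2$.

\subsection{The height functions}

All paths in the rest of this section are paths in $\cC$, and $\vol$ is the Lebesgue measure of $H$. For $a\in\cC$, let $X_a$ be the compact set of all sums $\sum_{j\ge1}\phi^{-j}u_{\varepsilon_j}$ over infinite paths starting at $a$. It contains $\Gamma_a$, and it is contained in the prototile of the type recorded in $a$. Put
\[
K_a\coloneqq\pi X_a,\qquad G_a(y)\coloneqq\max\{\nu(x)\mid x\in X_a,\ \pi x=y\}\quad(y\in K_a).
\]
The function $G_a$ is bounded and upper semicontinuous. For a path $\gamma$ of length $n$ from $a$ to $b$, put
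\[
\psi_\gamma(y)\coloneqq\phi^{-n}(y+\pi u_\gamma),\qquad K_\gamma\coloneqq\psi_\gamma(K_b).
\]
For each $n$, the set $K_a$ is the union of the sets $K_\gamma$ over the paths of length $n$ starting at $a$.

\begin{lemma}\label{Lem:height}
For every $a\in\cC$, the following hold.
\begin{itemize}
\item[(i)] $\vol K_a>0$, and $\vol(K_\gamma\cap K_{\gamma'})=0$ for distinct paths $\gamma,\gamma'$ of the same length starting at $a$.
\item[(ii)] If $\gamma$ is a path of length $n$ from $a$ to $b$, then
\begin{equation}\label{Equ:height}
\lambda^nG_a(\psi_\gamma(y))=G_b(y)+\nu(u_\gamma)\qquad\text{for almost every }y\in K_b.
\end{equation}
\item[(iii)] Every non-empty relatively open subset of $K_a$ contains a compact set $Z$ with $\vol Z>0$ for which there is a compactly supported $C^1$ function $f$ on $H$ with $G_a=f$ and $df=0$ on $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{Prop:constant normal} and Theorem \ref{Thm:De Giorgi}, there is a compact set $Y\subset\Gamma_a$ with $\cH^{d-1}(Y)>0$ which lies in a $C^1$ hypersurface whose tangent space is $H$ at every point of $Y$. After shrinking $Y$, we can write
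\begin{equation}\label{Equ:C1 piece}
Y=\{y+f(y)e\mid y\in\pi Y\},
\end{equation}
where $f$ is a compactly supported $C^1$ function on $H$ with $df=0$ on $\pi Y$. Since $f$ is Lipschitz, $\vol\pi Y>0$. In particular $\vol K_a>0$.

As $\det(\phi|_H)=J$, the covering of $K_a$ by the sets $K_\gamma$ gives
\[
J^n\vol K_a\le\sum_{b\in\cC}(M^n)_{ab}\vol K_b.
\]
Pairing with a positive left eigenvector of $M$, we see that equality holds for all $a$. This proves (i).

By (i), almost every $y\in K_a$ lies in only one set $K_\gamma$ of each length. Such a point comes from only one infinite path, so only one point of $X_a$ lies over it. Since $\phi^{-n}(X_b+u_\gamma)\subset X_a$, we obtain (ii).

For the same reason, \eqref{Equ:C1 piece} shows that $G_a=f$ almost everywhere on $\pi Y$. Now let $U$ be a non-empty relatively open subset of $K_a$. It contains $K_\gamma$ for some path $\gamma$, and by extending $\gamma$ we may assume that it ends at $a$. By \eqref{Equ:height}, the function $G_a$ agrees almost everywhere on $\psi_\gamma(\pi Y)\subset U$ with $\lambda^{-n}(f\circ\psi_\gamma^{-1}+\nu(u_\gamma))$, whose differential vanishes there. Passing to a compact subset and multiplying by a cut-off function, we obtain (iii).
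\end{proof}

The next lemma follows the argument of Lagarias and Wang \cite{LW96}, \cite{LW03}.

\begin{lemma}\label{Lem:interior}
Each $K_a$ has non-empty interior in $H$.
\end{lemma}

\begin{proof}
Let $Q\subset H$ be a closed cube. Apply Lemma \ref{Lem:density} to $K_a$ and the images under $\phi^{-n}$ of a grid of translates of $Q$. We obtain $z_n\in H$ such that
\[
\vol\bigl(Q\setminus(\phi^nK_a-z_n)\bigr)\to0.
\]
The set $\phi^nK_a-z_n$ is a union of translates of the sets $K_b$ with null intersections. By Lemma \ref{Lem:height} (i), the number of those which meet $Q$ is bounded. Along a subsequence, this number and the indices $b$ are constant, and the translation vectors converge. The limit translates cover almost all of $Q$, hence all of $Q$ because they are closed. So one of the sets $K_b$ has non-empty interior. Every $K_a$ contains an affine image of this set.
\end{proof}

\begin{lemma}\label{Lem:strong directions}
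Each $K_a$ has a subset $K_a'$ of full measure such that $G_a(y)=G_a(y')$ whenever $y,y'\in K_a'$ and $y-y'\in S$.
\end{lemma}

\begin{proof}
Fix $a$, and take $Z\subset K_a$ and $f$ as in Lemma \ref{Lem:height} (iii). By Lemma \ref{Lem:density}, there are paths $\gamma_n$ of length $n$ starting at $a$ with $\vol(Z\cap K_{\gamma_n})/\vol K_{\gamma_n}\to1$. Pass to a subsequence along which they end at the same vertex $b$.

Let $Z_n$ be the set of $y\in K_b$ such that $\psi_{\gamma_n}(y)\in Z$ and \eqref{Equ:height} holds for $\gamma_n$. Then $\vol(K_b\setminus Z_n)\to0$, and after passing to a further subsequence these measures are summable. So the set $K_b'$ of points lying in all but finitely many $Z_n$ has full measure. If $y,y'\in K_b'$ and $y-y'\in S$, then for large $n$ in the subsequence
\[
\abs{G_b(y)-G_b(y')}=\lambda^n\abs{f(\psi_{\gamma_n}(y))-f(\psi_{\gamma_n}(y'))}
\le\sup\abs{df}\cdot\lambda^n\abs{\phi^{-n}(y-y')}.
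\]
The right-hand side tends to $0$, since the eigenvalues on $S$ exceed $\lambda$. This proves the lemma for $b$. For any other vertex, apply \eqref{Equ:height} to a path from $b$ to that vertex.
\end{proof}

The function $G_a$ need not be constant along $W$, as Example \ref{Ex:staircase} shows. The following rigidity will be enough.

\begin{lemma}\label{Lem:periods}
There is $\delta>0$ with the following property. Let $b\in\cC$, $c\in\R$ and $h\in H$ with $\abs{h}<\delta$. If $G_b(y+h)=G_b(y)+c$ for almost every $y\in K_b\cap(K_b-h)$, then $c=0$.
\end{lemma}

\begin{proof}
It suffices to treat one vertex $b$. By Lemma \ref{Lem:interior} there are $y_0$ and $r>0$ with $U_{4r}\subset K_b$, where $U_\rho\subset H$ is the open ball of radius $\rho$ about $y_0$. Call $h$ a \emph{period} if $\abs{h}<r$ and $G_b(y+h)-G_b(y)$ is almost everywhere on $U_{3r}$ equal to a constant $c(h)$. The linear span of the periods shorter than $\eta$ decreases with $\eta$. So there are $\delta\in(0,r)$ and a subspace $V$ such that this span equals $V$ for all $\eta\le\delta$. We show that $c(h)=0$ for every period $h$ shorter than $\delta$.

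Extend $G_b$ by zero, and let $\widetilde G$ be its convolution with a smooth function of integral $1$ supported in the ball of radius $r$ about the origin. For every period $h$ and every $y\in U_{2r}$, we have
\begin{equation}\label{Equ:periods}
\widetilde G(y+h)=\widetilde G(y)+c(h),\qquad d\widetilde G(y+h)=d\widetilde G(y).
\end{equation}
Let $y,y'\in U_r$ with $y'-y\in V$. For small $\eta>0$, choose a basis $h_1,\dots,h_l$ of $V$ consisting of periods shorter than $\eta$, and write $y'-y=\sum_is_ih_i$. By rounding the coefficients of $\sum_i\tau s_ih_i$ to integers as $\tau$ runs from $0$ to $1$, we can walk from $y$ to a point within $l\eta$ of $y'$, in steps $\pm h_i$, while staying within $l\eta$ of the segment from $y$ to $y'$. By \eqref{Equ:periods}, the differential $d\widetilde G$ is constant along this walk. Letting $\eta\to0$, we get $d\widetilde G(y')=d\widetilde G(y)$.

Now let $h$ be a period shorter than $\delta$, so that $h\in V$. Then $d(\partial_h\widetilde G)=\partial_h(d\widetilde G)=0$ on $U_r$. Hence $\partial_h\widetilde G$ is constant on $U_r$, and its value is $\widetilde G(y_0+h)-\widetilde G(y_0)=c(h)$. This holds for every choice of the mollifier. Therefore, for each $\tau\in\R$,
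\[
G_b(y+\tau h)=G_b(y)+\tau c(h)\qquad\text{for almost every }y\in U_r\cap(U_r-\tau h).
\]
Take $Z\subset U_r$ and $f$ as in Lemma \ref{Lem:height} (iii). For small $\tau>0$ the set $Z\cap(Z-\tau h)$ has positive measure, so it contains a point $y$ with $\tau c(h)=f(y+\tau h)-f(y)$. Since $df(y)=0$ and $df$ is uniformly continuous, the right-hand side is $o(\tau)$. Thus $c(h)=0$.
\end{proof}

\subsection{Counting the heights}

\begin{proposition}\label{Prop:bounded number}
There is an integer $N$ with the following property. For any $a\in\cC$, $w\in W$ and $n\ge1$, the numbers $\nu(u_\gamma)$, where $\gamma$ runs over the paths of length $n$ starting at $a$ such that $K_\gamma$ meets $w+S$, take at most $N$ distinct values.
\end{proposition}

\begin{proof}
Let $\gamma,\gamma'$ be two paths of length $n$ from $a$ to the same vertex $b$, and put $h\coloneqq(\pi u_\gamma-\pi u_{\gamma'})_W$. For almost every $y\in K_b\cap(K_b-h)$, the points $\psi_\gamma(y)$ and $\psi_{\gamma'}(y+h)$ lie in $K_a'$, and their difference lies in $S$. Lemma \ref{Lem:strong directions} and \eqref{Equ:height} give
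\[
G_b(y)+\nu(u_\gamma)=G_b(y+h)+\nu(u_{\gamma'})
\]
for almost every such $y$. By Lemma \ref{Lem:periods}, we conclude that $\nu(u_\gamma)=\nu(u_{\gamma'})$ if $\abs{h}<\delta$.

If $K_\gamma$ meets $w+S$, then $\phi^nw-(\pi u_\gamma)_W$ belongs to the projection of $K_b$ to $W$. Cover this projection by $N_b$ sets of diameter less than $\delta$. Then $N\coloneqq\sum_{b\in\cC}N_b$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:conjugates}]
Choose a tile $t\in\cQ_l$ whose state $a$ belongs to $\cC$. For $x\in X_a$ put
\[
z(x)\coloneqq\phi^{-l}(v(t)+x)\in E\subset B.
\]
Suppose that $x$ comes from an infinite path which begins with the path $\gamma$ of length $n$. Then $\pi x\in K_\gamma$, and $\phi^{l+n}z(x)$ lies in the support of a tile of $\cP_{l+n}$ with position $\phi^nv(t)+u_\gamma$. By Lemma \ref{Lem:conjugate function} (i),
\[
\abs{g(z(x))-\kappa^{-l}\nu^\sigma(v(t))-\kappa^{-l-n}\sigma(\nu(u_\gamma))}\le C\abs{\kappa}^{-l-n}.
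\]
Fix $w\in W$. By Proposition \ref{Prop:bounded number}, the values $g(z(x))$ with $\pi x\in w+S$ lie in $N$ discs of radius $C\abs{\kappa}^{-l-n}$. As $n$ is arbitrary, there are at most $N$ such values.

By Lemma \ref{Lem:conjugate function} (ii), we can write $g=\bar g\circ\pi$, where $\bar g$ is a continuous function on $\pi B$ with $\bar g(y)=\bar g(y')$ whenever $y-y'\in W$. By Lemma \ref{Lem:interior}, the set
\[
\pi z(X_a)=\phi^{-l}(\pi v(t)+K_a)
\]
contains a product $O=O_W\times O_S$ of open balls in $W$ and $S$. We have just seen that $\bar g$ takes finitely many values on each slice $\{w'\}\times O_S$. The slices are connected, so $\bar g$ is constant on each of them. By the invariance along $W$, it is constant on $O$. Hence $g$ is constant on the non-empty open set $B\cap\pi^{-1}(O)$, which contradicts Lemma \ref{Lem:conjugate function} (iii).
\end{proof}

\section{The characterization and its applications}\label{section:applications}

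\subsection{Expansions of tiles with finite perimeter}

\begin{theorem}\label{Thm:characterization}
For an expanding map $\phi\in\GL(d,\R)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is the expansion of an irreducible tile substitution of finite type in which at least one prototile has finite perimeter,
\item[(ii)] $\phi$ is the expansion of an irreducible tile substitution of finite type in which all prototiles are parallelepipeds,
\item[(iii)] some power of $\phi$ is diagonalizable over $\R$, and all eigenvalues of this power are Perron numbers.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (ii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (iii): Apply Lemma \ref{Lem:setting} to the prototile of finite perimeter. By Theorem \ref{Thm:normals}, Lemma \ref{Lem:integers} and Theorem \ref{Thm:conjugates}, some power of $\phi$ is diagonalizable, and each of its eigenvalues satisfies the assumption of Lemma \ref{Lem:weak Perron}. A further power has only Perron numbers as eigenvalues.

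(iii) $\Rightarrow$ (ii): Choose coordinates in which $\phi^k=\diag(\lambda_1,\dots,\lambda_d)$ with Perron numbers $\lambda_i$. For each $\lambda=\lambda_i$, Theorem \ref{Thm:Lind} gives a primitive non-negative integer matrix $(n_{jj'})$ and positive numbers $\ell_j$ with $\lambda\ell_j=\sum_{j'}n_{jj'}\ell_{j'}$. Cutting $[0,\lambda\ell_j]$ into intervals accordingly, we obtain a primitive substitution of finite type on the line. The product of these $d$ substitutions is primitive and of finite type, its expansion is $\phi^k$, and its prototiles $R_j$ are boxes.

Now take the sets $\phi^rR_j$, $0\le r<k$, as prototiles for $\phi$. For $r<k-1$, the only child of $\phi^rR_j$ is $\phi^{r+1}R_j$. For $r=k-1$, we use the subdivision of $\phi^kR_j$. This substitution is irreducible and of finite type.
\end{proof}

\subsection{Markov partitions}

Let $A\in\GL(d,\Z)$ be hyperbolic, with unstable and stable subspaces $E^u$ and $E^s$. We use Markov partitions in the sense of \cite[Chapter 3]{Bow75}, so the rectangles have small diameter and are the closures of their interiors. They lift to sets $R_i=U_i\times V_i\subset E^u\oplus E^s$ whose integer translates tile $\R^d$. The Markov property says that if the interiors of $AR_j$ and $R_i+z$ meet, where $z=z^u+z^s\in\Z^d$, then
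\begin{equation}\label{Equ:Markov}
U_i+z^u\subset AU_j,\qquad AV_j\subset V_i+z^s.
\end{equation}

\begin{corollary}\label{Cor:automorphisms}
A hyperbolic automorphism $A$ of $\R^d/\Z^d$ has a Markov partition with at least one rectangle of finite perimeter if and only if some power of $A$ is similar over $\Q$ to a block diagonal matrix with blocks in $\GL(2,\Z)$.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem \ref{Thm:smooth case} (i), since the refinements of a piecewise linear partition by its iterates are piecewise linear.

Conversely, consider any Markov partition. For fixed $j$, the sets $U_i+z^u$ in \eqref{Equ:Markov} cover $AU_j$ and have disjoint interiors. So the $U_i$ are the prototiles of a substitution with expansion $A|_{E^u}$, which is irreducible because $A$ is topologically mixing. A tile of $\omega^n((j,0))$ has the form $(i,z^u)$ with $z\in\Z^d$ and $A^nV_j\subset V_i+z^s$. For two touching tiles $(i,z^u)$ and $(i',z'^u)$, both components of the integer vector $z-z'$ are therefore bounded. Hence the substitution is of finite type. The same holds for the sets $V_i$ and the expansion $A^{-1}|_{E^s}$.

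If $R_i$ has finite perimeter, then so do $U_i$ and $V_i$, as one sees by using products as test functions. By Theorem \ref{Thm:characterization}, some power $A^k$ is diagonalizable, and each of its eigenvalues is a Perron number or the inverse of one. An irreducible factor of its characteristic polynomial has constant term $\pm1$, so it has roots both outside and inside the unit circle. Since distinct Perron numbers are not conjugate, it has exactly one root of each kind. Thus all irreducible factors are quadratic, and $A^k$ is similar over $\Q$ to the direct sum of their companion matrices.
\end{proof}

Next let $A$ be an expanding integer matrix. By a Markov partition of $A$ we mean the projection of a $\Z^d$-periodic tiling of $\R^d$, with finitely many compact tiles modulo $\Z^d$, such that each tile is the closure of its interior and is mapped by $A$ onto a union of tiles. Every Markov partition in the sense of \cite{HdJ26} takes this form after a refinement \cite[Section 3]{HdJ26}. The perimeter of a piece is that of a tile over it.

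\begin{corollary}\label{Cor:expanding}
An expanding integer matrix $A$ has a Markov partition with at least one piece of finite perimeter if and only if some power of $A$ is diagonalizable with integer eigenvalues. The same condition is necessary for the existence of a compact set $T$ of positive measure and finite perimeter with $AT=T+D$, where $D\subset\Z^d$ has $\abs{\det A}$ elements.
\end{corollary}

\begin{proof}
The condition is sufficient for the first assertion by Theorem \ref{Thm:smooth case} (ii).

Representatives of the tiles of a Markov partition form a substitution with integer digits. It is irreducible, because the images of a tile under the powers of $A$ contain arbitrarily large balls. A set $T$ as in the statement has non-empty interior \cite[Theorem 1.1]{LW96}, and the translates $T+u$ with $u\in D$ have null intersections by a count of measures. So it also defines an irreducible substitution with integer digits.

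In both cases all positions are integer vectors, so the substitution is of finite type. By Theorem \ref{Thm:characterization}, some power of $A$ is diagonalizable with Perron numbers as eigenvalues. The set of these eigenvalues is closed under Galois conjugation, so they are integers.
\end{proof}

\subsection{Rauzy fractals}

Let $\zeta$ be a primitive substitution of words on $m$ letters whose incidence matrix $A$ lies in $\GL(m,\Z)$ and has irreducible characteristic polynomial, with roots satisfying $\beta_1>1>\abs{\beta_2},\dots,\abs{\beta_m}$. Such a $\zeta$ is called a \emph{unimodular irreducible Pisot substitution}. Let $\pi^s$ be the projection onto the stable subspace $E^s$ of $A$ along the unstable line, and let $\mathbf l(p)\in\Z^m$ count the letters of a word $p$.

The Rauzy fractal of $\zeta$ is the union of compact \emph{subtiles} $T_1,\dots,T_m\subset E^s$. They have non-empty interior and satisfy
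\begin{equation}\label{Equ:Rauzy}
A^{-1}T_j=\bigcup_{\zeta(i)=pjs}\bigl(T_i+\pi^sA^{-1}\mathbf l(p)\bigr),
\end{equation}
where the union runs over all occurrences of the letter $j$ in the words $\zeta(i)$, and the intersections are null \cite{SW02}, \cite{ST09}.

\begin{corollary}\label{Cor:Rauzy}
If $m\ge3$, then every subtile $T_i$ has infinite perimeter.
\end{corollary}

\begin{proof}
The equations \eqref{Equ:Rauzy} define a primitive tile substitution with expansion $A^{-1}|_{E^s}$. The positions in $\omega^n((j,0))$ are the projections of the integer vectors $A^{-n}\mathbf l(p)$, where $p$ is a prefix of some $\zeta^n(i)$. The length of $p$ is $O(\beta_1^n)$, so these vectors have bounded unstable components. Hence the substitution is of finite type.

Suppose that some $T_i$ has finite perimeter. By Theorem \ref{Thm:characterization}, the conjugate numbers $\beta_2^{-k}$ and $\beta_3^{-k}$ are Perron numbers for some $k\geq1$, so $\beta_2^k=\beta_3^k$. A Galois automorphism sending $\beta_2$ to $\beta_1$ turns this into $\beta_1^k=\beta_j^k$ for some $j\ne1$, which is impossible.
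\end{proof}

\begin{thebibliography}{AFP00}

\bibitem[AFP00]{AFP00}
L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[Bow75]{Bow75}
R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math., vol.~470, Springer, 1975.

\bibitem[Bow78]{Bow78}
R.~Bowen, \emph{Markov partitions are not smooth}, Proc. Amer. Math. Soc. \textbf{71} (1978), 130--132.

\bibitem[Boy94]{Boy94}
D.~W. Boyd, \emph{Irreducible polynomials with many roots of maximal modulus}, Acta Arith. \textbf{68} (1994), 85--88.

\bibitem[Caw91]{Caw91}
E.~Cawley, \emph{Smooth Markov partitions and toral automorphisms}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 633--651.

\bibitem[EG92]{EG92}
L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

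\bibitem[GH94]{GH94}
K.~Gr\"ochenig and A.~Haas, \emph{Self-similar lattice tilings}, J. Fourier Anal. Appl. \textbf{1} (1994), 131--170.

\bibitem[HdJ26]{HdJ26}
C.~Hughes and H.~de~Jong, \emph{Smoothness of Markov partitions for expanding toral endomorphisms}, arXiv:2604.00257 (2026).

\bibitem[Ken96]{Ken96}
R.~Kenyon, \emph{The construction of self-similar tilings}, Geom. Funct. Anal. \textbf{6} (1996), 471--488.

\bibitem[KS10]{KS10}
R.~Kenyon and B.~Solomyak, \emph{On the characterization of expansion maps for self-affine tilings}, Discrete Comput. Geom. \textbf{43} (2010), 577--593.

\bibitem[Kwa16]{Kwa16}
J.~Kwapisz, \emph{Inflations of self-affine tilings are integral algebraic Perron}, Invent. Math. \textbf{205} (2016), 173--220.

\bibitem[Lin84]{Lin84}
D.~Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 283--300.

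\bibitem[LW96]{LW96}
J.~C. Lagarias and Y.~Wang, \emph{Self-affine tiles in $\R^n$}, Adv. Math. \textbf{121} (1996), 21--49.

\bibitem[LW03]{LW03}
J.~C. Lagarias and Y.~Wang, \emph{Substitution Delone sets}, Discrete Comput. Geom. \textbf{29} (2003), 175--209.

\bibitem[Ma\~n79]{Man79}
R.~Ma\~n\'e, \emph{Orbits of paths under hyperbolic toral automorphisms}, Proc. Amer. Math. Soc. \textbf{73} (1979), 121--125.

\bibitem[Pro20]{Pro20}
V.~Yu. Protasov, \emph{Surface dimension, tiles, and synchronizing automata}, SIAM J. Math. Anal. \textbf{52} (2020), 3463--3486.

\bibitem[ST09]{ST09}
A.~Siegel and J.~M. Thuswaldner, \emph{Topological properties of Rauzy fractals}, M\'em. Soc. Math. Fr. \textbf{118} (2009).

\bibitem[SW99]{SW99}
R.~S. Strichartz and Y.~Wang, \emph{Geometry of self-affine tiles I}, Indiana Univ. Math. J. \textbf{48} (1999), 1--23.

\bibitem[SW02]{SW02}
V.~F. Sirvent and Y.~Wang, \emph{Self-affine tiling via substitution dynamical systems and Rauzy fractals}, Pacific J. Math. \textbf{206} (2002), 465--485.

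\bibitem[Thu89]{Thu89}
W.~P. Thurston, \emph{Groups, tilings and finite state automata}, AMS Colloquium Lectures, 1989.

\bibitem[Vee98]{Vee98}
J.~J.~P. Veerman, \emph{Hausdorff dimension of boundaries of self-affine tiles in $\R^n$}, Bol. Soc. Mat. Mexicana (3) \textbf{4} (1998), 159--182.

\end{thebibliography}
\end{document}
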